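\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newcommand{\td}{\mathbin{\triangledown}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemm}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{defi}[equation]{Definition}

\title{Splits and the Tits representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Krammer's theorem that admissible graphs are $(2,3)$-graphs, which underlies the Tits representation of his group $K_n$. The inspection of all graphs of rank $3$ is replaced by one periodicity lemma about bipartitions of an arbitrary set. We also answer his question on cyclic permutations.

Math classification 2020: primary 20F55, secondary 52C35.
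\end{abstract}

\section{Introduction}

A {\em split\/} of a set is an unordered pair of complementary subsets, called its {\em sides}. Splits are added by symmetric difference. Two splits {\em cross\/} if each side of one meets each side of the other. This note is about the following move on a family of splits: choose a member $A$, and add it to all members that cross it.

We apply this move to a theorem of Krammer \cite{kra}. His group $K_n$ is generated by the set $T_n$ of intervals in $\{1,\ldots,n\}$, subject to certain relations of lengths $2$, $4$ and $6$ which hold between the reversals of these intervals. Any family $u$ of distinct intervals determines an edge-coloured graph $\Gamma(u)$, called {\em admissible}. A {\em $(2,3)$-graph\/} is, roughly, a coloured graph built from squares and hexagons, to whose vertices one can consistently assign simplicial cones by the formulas of the Tits representation of a simply laced Coxeter group. Precise definitions are recalled below.

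The main theorem of \cite{kra}, reproved here as theorem~\ref{main}, says that all admissible graphs are $(2,3)$-graphs. For $u=T_n$ one gets a $(2,3)$-graph $\Gamma_n$ on whose vertices $K_n$ acts simply transitively, the elements of $T_n$ being those which move the base vertex to a neighbour.

The only earlier proof known to us is Krammer's. It reduces the theorem to rank $3$, sorts the irreducible triples of intervals into six classes, and identifies the resulting graphs. Two of these, with $24$ and $32$ vertices, are checked from drawings. The enumeration and the reducible triples are left to the reader.

We need none of these lists or drawings. A step in an admissible graph turns out to be the above move followed by a permutation of the underlying set. Permutations do not affect crossing, so we may forget the linear order, and with it the many relative positions of three intervals. Two crossing splits divide the set into four blocks, and the question to ask of a third split is whether it cuts at least two of them. If so, its pattern of crossings around a hexagon has period $3$; if not, period $2$. Either period makes the hexagon close up. This argument applies to all families of splits, not just to intervals.

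Several ingredients have earlier sources. The patterns of crossings are Krammer's structure sequences, and the sum of roots in proposition~\ref{loop} is a form of his matrix calculation \cite[section~3]{kra}. Recording a reversal by the set of points involved, rather than by their positions, is a device used for cactus groups by Mostovoy \cite{mos}. Non-crossing splits are the compatible splits of Buneman \cite{bun}. For chords with distinct endpoints, a step in an admissible graph is a $\kappa$-transformation in the sense of Kotzig \cite{kot}, and Traldi \cite{tra} describes those by elementary matrix operations modulo~$2$. Our matrices are simple reflections of the kind found in Weyl groupoids~\cite{hy}.

Section~\ref{s2} recalls $(2,3)$-graphs. Section~\ref{s3} proves the periodicity lemma and turns it into a matrix identity. Section~\ref{s4} deduces the theorem, followed by two corollaries: $K_n$ is linear, and $\Gamma(u)$ is invariant under cyclic permutations. We take definitions from \cite{kra} but no results.

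\section{Realisations of coloured graphs}\label{s2}

Throughout, $I$ is a finite set of {\em colours\/} and $F_I$ is the free monoid on $I$.

\begin{defi}\label{fcg}
Consider a set $V$ with a right $F_I$-action, together with numbers $m(v;s,t)\in\{2,3\}$ for $v\in V$ and distinct $s,t\in I$. Put $m(v;s,s)=1$. We call $(V,I,m)$ a {\em fully coloured graph\/} if (a) and (b) hold.
\begin{itemize}
\item[(a)] Always $m(v;s,t)=m(v;t,s)=m(vs;s,t)$ and $v(st)^{m(v;s,t)}=v$. In particular $vss=v$.
\item[(b)] If $(V',I,m')$ satisfies (a), then any equivariant map $f\colon V'\to V$ with $m'(v;s,t)=m(fv;s,t)$ for all $v,s,t$ is injective on each orbit.
\end{itemize}
Larger values of $m$ are allowed in \cite{kra}, but will not arise here. The graph is {\em connected\/} if $V$ is one orbit. Its edges are the pairs $\{v,vs\}$, and $d$ denotes the path metric. An {\em $\{s,t\}$-residue\/} is an $F_{\{s,t\}}$-orbit. An {\em automorphism\/} is a pair of permutations, of $V$ and of $I$, respecting the action and $m$.
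\end{defi}

\begin{defi}\label{23}
A connected fully coloured graph as above is a {\em $(2,3)$-graph\/} if it has a {\em standard realisation}. This consists of a basis $(q(v,r))_{r\in I}$ of $\rr^I$ for each $v\in V$, such that
\begin{equation}\label{wall}
\begin{aligned}
q(vs,r)&=q(v,r)\qquad(r\neq s),\\
q(vs,s)&=-q(v,s)+\sum_{r\neq s}\big(m(v;s,r)-2\big)\,q(v,r),
\end{aligned}
\end{equation}
and such that the {\em chambers\/} $C(v)=\sum_r\rr_{\geq0}\,q(v,r)$ have two properties.
\begin{itemize}
\item[(a)] The interiors of $C(v)$ and $C(vs)$ are disjoint.
\item[(b)] Let $R$ be the $\{s,t\}$-residue of $v$, where $s\ne t$. There are $m(v;s,t)$ hyperplanes containing the intersection of the chambers of $R$, such that each component of their complement meets $C(v')$ for exactly one $v'\in R$.
\end{itemize}
\end{defi}

In \cite{kra} the ambient space is glued from one based space per vertex according to (\ref{wall}), and each of these spaces must map bijectively to the result. That is the same as asking for the above bases.

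\begin{lemm}\label{auto}
Properties {\rm(a)} and {\rm(b)} of definition~\ref{23} follow from {\rm(\ref{wall})}.
\end{lemm}

\begin{proof}
The minus sign in (\ref{wall}) gives (a). For (b), divide out the span of the vectors $q(v,r)$ with $r\neq s,t$, which are constant along $R$. Let $a,b$ be the images of $q(v,s),q(v,t)$ in the quotient plane, and put $k=m(v;s,t)$. The closed walk $v,vs,vst,\ldots$ of length $2k$ exhausts $R$. By (\ref{wall}) its chambers project onto the cones spanned by cyclically consecutive terms of
\[ a,\ b,\ -a,\ -b\quad(k=2),\qquad a,\ b,\ b-a,\ -a,\ -b,\ a-b\quad(k=3). \]
These are the $2k$ sectors cut out by $k$ lines. Take the preimages of the lines.
\end{proof}

\section{Splits}\label{s3}

Let $\Omega$ be a set. We view its splits as the elements of the group $E$ of functions $\Omega\to\zz/2$ modulo constants; an empty side is allowed. A split {\em cuts\/} a subset of $\Omega$ if it is not constant on it. Thus $D$ crosses $A$ if and only if it cuts both sides of $A$. Put $c(D,A)=1$ in this case and $c(D,A)=0$ otherwise, and define
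\[ D\cdot A=D+c(D,A)\,A. \]
The function $c$ is symmetric. Since $A$ is constant on each of its own sides,
\begin{equation}\label{inv}
c(A,A)=0,\qquad c(D+A,A)=c(D,A).
\end{equation}

\begin{lemm}\label{period}
Let $A,B,D_1\in E$. Let $P_1,P_2,\ldots$ be the periodic sequence
\[ \begin{array}{ll}
A,\ B,\ A,\ B,\ \ldots&\text{if $c(A,B)=0$,}\\
A,\ A+B,\ B,\ A,\ A+B,\ B,\ \ldots\quad&\text{if $c(A,B)=1$.}
\end{array} \]
Put $D_{i+1}=D_i\cdot P_i$ and $c_i=c(D_i,P_i)$. Then $c_{i+2}=c_i$ for all $i$, or else $A$ crosses $B$ and $c_{i+3}=c_i$ for all $i$.
\end{lemm}

\begin{proof}
First let $c(A,B)=0$, so that a side $X$ of $A$ is disjoint from a side $Y$ of $B$. If $D$ crosses $A$, then $D\cdot A$ is obtained from $D$ by changing the values on $X$. The two agree on $Y$, and both cut $X$, hence $\Omega\smallsetminus Y$. So $c(D\cdot A,B)=c(D,B)$ for every $D$. By symmetry and (\ref{inv}), neither $c(D_i,A)$ nor $c(D_i,B)$ depends on $i$. This gives period $2$.

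Now let $c(A,B)=1$. Then $A$ and $B$ divide $\Omega$ into four non-empty {\em blocks}, and $P_1,P_2,P_3$ are the three ways of grouping the blocks in two pairs. Each $P_i$ is constant on each block, so all $D_i$ cut the same blocks.

{\em Suppose that at least two blocks are cut.} Choose two such blocks. Two of the three pairings put them on opposite sides, and are therefore crossed at every step. If $P_i$ is the remaining pairing, then
\[ D_{i+3}=D_{i+1}+P_{i+1}+P_{i+2}=D_{i+1}+P_i\in\{D_i,\ D_i+P_i\}, \]
so $c_{i+3}=c_i$ by (\ref{inv}). This gives period $3$.

{\em Suppose that at most one block is cut.} If a side of $D_1$ is a single block, then $D_1$ crosses no $P_i$ and all $c_i$ vanish. Otherwise, name the blocks $O,X,Y,Z$ so that $X,Y,Z$ are uncut and $P_1,P_2,P_3$ have sides $X\cup Y$, $X\cup Z$, $Y\cup Z$. Either all $D_i$ cut $O$, or all their sides are unions of an even number of blocks. In both cases, if $D_i$ takes different values on two of $X,Y,Z$, then it also cuts the union of the other two blocks. So step $i$ compares the values on the two blocks in the named side of $P_i$: we have $c_i=1$ exactly when they differ, and the step exchanges them. The values on $(X,Y,Z)$ therefore run through
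\[ (\xi,\eta,\zeta),\ (\eta,\xi,\zeta),\ (\zeta,\xi,\eta),\ (\zeta,\eta,\xi),\ (\eta,\zeta,\xi),\ (\xi,\zeta,\eta),\ (\xi,\eta,\zeta). \]
The steps compare $\xi$ with $\eta$ and $\eta$ with $\zeta$ in turn. This gives period $2$.
\end{proof}

Write elements $u=(u_r)$ of $E^I$ as rows, and let $F_I$ act on them by $(u\cdot s)_r=u_r\cdot u_s$. Let $e_r$ $(r\in I)$ be the standard column vectors. Define an integer matrix $M(u,s)$ by
\[ M(u,s)\,e_s=-e_s,\qquad M(u,s)\,e_r=e_r+c(u_r,u_s)\,e_s\quad(r\neq s), \]
and extend this to words by $M(u,gh)=M(u,g)\,M(u\cdot g,h)$, the empty word giving the identity. As $-u_s=u_s$, we have
\begin{equation}\label{row}
u\cdot g=u\,M(u,g)\qquad(g\in F_I).
\end{equation}
The matrix $M(u,s)$ is an involution, and equals $M(u\cdot s,s)$ by (\ref{inv}). So $M(u,ss)=1$.

\begin{prop}\label{loop}
Let $u\in E^I$, let $s\neq t$, and put $k=2+c(u_s,u_t)$. Then $M(u,(st)^k)=1$.
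\end{prop}

\begin{proof}
Write $(st)^k=s_1\cdots s_{2k}$ and $M_i=M(u,s_1\cdots s_i)$. By (\ref{inv}), no step changes whether the entries at $s$ and $t$ cross. On the span of $e_s,e_t$, the factors of $M_{2k}$ are thus alternately the two simple reflections of type $A_1\times A_1$ $(k=2)$ or $A_2$ $(k=3)$. Hence $M_{2k}$ fixes $e_s$ and $e_t$, and the vectors $\beta_i=M_{i-1}e_{s_i}$ are
\[ e_s,\ e_t,\ -e_s,\ -e_t\qquad\text{or}\qquad e_s,\ e_s+e_t,\ e_t,\ -e_s,\ -e_s-e_t,\ -e_t. \]
By (\ref{row}), the split used at step $i$ is $u\beta_i$. This is $P_i$ of lemma~\ref{period}, with $A=u_s$ and $B=u_t$. Let $r\neq s,t$ and take $D_1=u_r$. Then $M_ie_r=M_{i-1}e_r+c_i\beta_i$, so
\[ M_{2k}\,e_r=e_r+\sum_{i=1}^{2k}c_i\beta_i. \]
If $(c_i)$ has period $2$, the sum vanishes because the $\beta_i$ of either parity add up to zero. If it has period $3$ and $k=3$, the sum vanishes because $\beta_{i+3}=-\beta_i$.
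\end{proof}

\section{Intervals}\label{s4}

\subsection{Reversals}

Fix $n\geq0$ and take $\Omega=\{0,\ldots,n\}$. Let $T_n$ be the set of intervals $\binom ab=\{a+1,\ldots,b\}$ with $0\leq a<b\leq n$. None contains $0$, so we can identify each with the split of which it is a side. Two intervals cross precisely when they are neither disjoint nor nested.

Let $Q_n$ consist of the following words in $T_n$ and their cyclic permutations:
\begin{align}
&\tbinom ab\tbinom{a'}{b'}\tbinom ab\tbinom{a'}{b'}
&&(b\leq a'),\label{q1}\\
&\tbinom ab\tbinom{a+x}{b-y}\tbinom ab\tbinom{a+y}{b-x}
&&(x,y\geq0,\ \ 0<x+y<b-a),\label{q2}\\
&\tbinom a{b-z}\tbinom{a+y}b\tbinom a{b-x}\tbinom{a+z}b\tbinom a{b-y}\tbinom{a+x}b
&&(x,y,z>0,\ \ x+y+z=b-a).\label{q3}
\end{align}
The group $K_n$ has generators $T_n$, and its relators are the words $AA$ $(A\in T_n)$ and those of $Q_n$.

Given distinct $A,B\in T_n$, exactly one word of $Q_n$ begins with $AB$. It comes from (\ref{q1}), (\ref{q2}) or (\ref{q3}) according as the intervals are disjoint, nested or crossing, so its length is $4+2c(A,B)$. Its third letter is denoted $A*B$. One also sets $A*A=A$. The letters of any word in $Q_n$ thus satisfy $A_{i+2}=A_i*A_{i+1}$ cyclically.

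For $B=\binom ab$, let $w_B$ be the {\em reversal\/} $j\mapsto a+b+1-j$ of $B$, extended by the identity to $\Omega$. Like every permutation of $\Omega$, it acts on $E$ and preserves sums and crossing.

\begin{lemm}\label{rev}
{\rm(a).} The reversals along a word of $Q_n$ compose to the identity.

{\rm(b).} For all $A,B\in T_n$ we have $A*B=w_B(A\cdot B)$.
\end{lemm}

\begin{proof}
The words (\ref{q1}) and (\ref{q2}) have the form $B\,A\,B\,w_B(A)$ with $w_Bw_Aw_B=w_{w_B(A)}$, which proves (a) for them. If $A$ and $B$ do not cross, then (b) says $A*B=w_B(A)$. This is read off from the same words, since $w_B$ fixes any interval containing $B$.

For (\ref{q3}), divide $\binom ab$ into consecutive strings $X,Y,Z$ of lengths $x,y,z$. With a bar for a string read backwards, the six reversals give
\[ XYZ\to\bar Y\bar XZ\to\bar Y\bar ZX\to ZYX\to Z\bar X\bar Y\to X\bar Z\bar Y\to XYZ. \]
This proves (a). The sets of points being reversed are $X\cup Y$, $X\cup Z$, $Y\cup Z$, repeated periodically, so each is the symmetric difference of the previous two. Call the letters $A_i$. Just after step $i$, the sets reversed at steps $i$ and $i+1$ occupy the positions $A_i$ and $A_{i+1}$. The next set therefore occupies $A_i+A_{i+1}=A_i\cdot A_{i+1}$, and step $i+1$ carries it to $A_{i+2}$. This proves (b).
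\end{proof}

\subsection{Admissible graphs}

Let $U_I\subset E^I$ be the set of rows of distinct intervals. By lemma~\ref{rev}(b) and (\ref{inv}), the map $A\mapsto A*B$ is an involution of $T_n$ which fixes $B$ and preserves $c(A,B)$. So $F_I$ acts on $U_I$ by
\[ (u\td s)_r=u_r*u_s, \]
and $u\td ss=u$. We think of a word $g=s_1\cdots s_l$ as a path from $u$ to $u\td g$. Its {\em label\/} is the word $A_1\cdots A_l$, where $A_i$ is the entry of $u\td s_1\cdots s_{i-1}$ at $s_i$.

Let $s\neq t$. The label of the path $stst\cdots$ from $u$ starts with the distinct letters $u_s$ and $u_t*u_s$, and continues by $A_{i+2}=A_i*A_{i+1}$. It therefore runs periodically through a word of $Q_n$, of length $4+2c(u_s,u_t)$.

\begin{defi}[{\cite[section~4.2]{kra}}]
Call a path $(st)^k$ with $s\neq t$ and $k>0$ a {\em polygon\/} if it is closed and its label is a power of a word in $Q_n$. For $u\in U_I$, the {\em admissible graph\/} $\Gamma(u)=(V,I,m)$ is as follows. Its vertices are the paths from $u$, up to inserting and deleting subpaths $ss$ and polygons. (These are the morphisms from $u$ in Krammer's groupoid $R_I$.) The monoid $F_I$ acts by extending paths. We write $1$ for the empty path and $u^v$ for the endpoint of $v$. For $s\neq t$, the number $m(v;s,t)$ is the least $k$ such that the path $(st)^k$ from $u^v$ is a polygon.

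When $I=T_n$ and $u$ is the identity map, we write $\Gamma_n$ for $\Gamma(u)$.
\end{defi}

\subsection{Main result}

\begin{theo}[Krammer]\label{main}
{\rm(a).} For every $u\in U_I$, the admissible graph $\Gamma(u)$ is a $(2,3)$-graph.

{\rm(b).} The group $K_n$ acts on $\Gamma_n$, simply transitively on the vertices, and $d(1,g1)=1$ if and only if $g\in T_n$.
\end{theo}

\begin{proof}
Proof of (a). Permutations of $\Omega$ commute with the action $u\mapsto u\cdot g$ and do not change the matrices $M$. So lemma~\ref{rev}(b) and (\ref{row}) give, for all $u\in U_I$ and $g,h\in F_I$,
\begin{equation}\label{transfer}
u\td g=\pi\big(u\,M(u,g)\big),\qquad M(u,gh)=M(u,g)\,M(u\td g,h),
\end{equation}
where $\pi$ is the composite of the reversals along the label of $g$. Take $g=(st)^k$ with $s\ne t$ and $k=2+c(u_s,u_t)$. Then $\pi=1$ by lemma~\ref{rev}(a), and $M(u,g)=1$ by proposition~\ref{loop}. So this path is closed, and the polygons are exactly the powers of such paths. Hence
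\begin{equation}\label{m}
m(v;s,t)=2+c(u^v_s,u^v_t)\qquad(s\neq t).
\end{equation}

With (\ref{inv}) this gives axiom (a) of definition~\ref{fcg}, and $\Gamma(u)$ is clearly connected. Let $f\colon V'\to V$ be as in axiom (b). Each orbit in $V'$ contains some $v'$ with $f(v')=1$. If $f(v'g)=f(v'h)$, then the paths $g$ and $h$ differ by insertions and deletions of $ss$ and $(st)^m$. These relations hold at the corresponding vertices of $V'$, so $v'g=v'h$. Thus $\Gamma(u)$ is a fully coloured graph.

As $M$ is trivial on $ss$ and on polygons, the matrix $M(v):=M(u,g)$ depends only on the vertex $v=1g$. It satisfies
\[ M(vs)^{-1}=M(u^v,s)\,M(v)^{-1}. \]
Let $q(v,r)$ be row $r$ of $M(v)^{-1}$. By (\ref{m}), the last equation read row by row is (\ref{wall}). Lemma~\ref{auto} completes the proof of (a).

Proof of (b). Now every element of $U_I$ is a bijection $I\to T_n$. So from any starting point, each word in $T_n$ labels exactly one path. The relators of $K_n$ label precisely the paths $ss$ and $(st)^m$. These paths are closed, so inserting one does not alter the remaining letters of a label. Taking labels therefore identifies $V$ with $K_n$, in such a way that $vs=v\,u^v_s$.

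Extend $*$ to words in its second argument, one letter at a time. Then $s*v=u^v_s$ depends only on $v\in K_n$, so $*$ is a right action of $K_n$ on $I=T_n$. Let $g\in K_n$ act on vertices by $v\mapsto gv$ and on colours by $s\mapsto{}^gs:=s*g^{-1}$. The entry of $u^{gv}$ at ${}^gs$ is $u^v_s$. Hence $g(vs)=(gv)\,{}^gs$, and $m$ is preserved by (\ref{m}). This is an action by automorphisms, simply transitive on vertices. The neighbours of $1$ are the generators, none of which is trivial because all relators have even length.
\end{proof}

Linearity of $K_n$ is deduced in \cite{kra} from an extension of Tits's theorem. For completeness we give the part that is needed, by the usual induction for Coxeter groups \cite[section~5.4]{hum}.

\begin{coro}[Krammer]
The group $K_n$ has a faithful real representation of dimension $\binom{n+1}2$.
\end{coro}

\begin{proof}
The rule (\ref{wall}) determines all bases from one of them, and it is invariant under automorphisms. So each $g\in K_n$ induces a linear map with $q(v,s)\mapsto q(gv,{}^gs)$ for all $v,s$. This defines a representation. It remains to show that $C(v)\neq C(1)$ if $v\neq1$.

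Put $\ell(v)=d(1,v)$ and $\alpha(v,s)=M(v)e_s$. We claim that $\alpha(v,s)\geq0$ entrywise whenever $\ell(vs)\geq\ell(v)$, and use induction on $\ell(v)$. The case $v=1$ is clear. Otherwise write $v=v't$ with $\ell(v')=\ell(v)-1$. Then $t\neq s$, and with $k=m(v;s,t)$ we have
\[ \alpha(v,s)=\alpha(v',s)+(k-2)\,\alpha(v',t). \]
If $\ell(v's)\geq\ell(v')$, induction applies to both terms. If not, $v''=v's$ has length $\ell(v)-2$, and $vs=v''sts$. Then $k=3$, since $k=2$ would make $vs=v''t$ too short. So $vs=v''tst$, whence $\ell(v''t)\geq\ell(v'')$, and $\alpha(v,s)=\alpha(v'',t)\geq0$ by induction. This proves the claim.

Given $v\neq1$, choose $s$ with $\ell(vs)<\ell(v)$. Then $\alpha(v,s)=-\alpha(vs,s)\leq0$. As a linear form on rows, it is non-positive on $C(1)$ but takes the value $1$ at $q(v,s)\in C(v)$.
\end{proof}

Our last result answers the question raised in \cite[section~4.4]{kra}.

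\begin{coro}
Let $u\in U_I$, and let $a_0<\cdots<a_l$ be the numbers that occur in the symbols $u_r=\binom ab$. Form $u'$ by replacing each $a_i$ by $a_{i+1}$, with indices modulo $l+1$, and reordering the two numbers in a symbol where necessary. Then $\Gamma(u)\cong\Gamma(u')$.
\end{coro}

\begin{proof}
By (\ref{transfer}) and (\ref{m}), the graph $\Gamma(u)$, as a quotient of $F_I$, is determined by the numbers $c\big((u\cdot g)_s,(u\cdot g)_t\big)$. Define a surjection $f\colon\Omega\to\zz/(l+1)$ by sending $\binom{a_{i-1}}{a_i}$ to $i$ for $1\leq i\leq l$, and all other points to $0$. Then $u$ is the pull-back along $f$ of a row of splits of $\zz/(l+1)$, and $u'$ is the pull-back of the same row along $f-1$. Pulling back along a surjection preserves sums and crossing, so $u$ and $u'$ give the same numbers.
\end{proof}

\end{document}
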